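\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title[Coincidence and duality of spectral subspaces]{Criteria for coincidence and duality of spectral subspaces of nonselfadjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\begin{abstract}
We determine all defect operators $I-T^*T$ which force the weak and strong absolutely continuous subspaces of $T$ to coincide, and all those which force the duality of spectral components. Coincidence is forced exactly when the positive or the negative part of the defect is of trace class, and duality exactly when both are. In particular, duality can fail for contractions. It can also fail under the linear resolvent growth condition, which answers a question of Romanov. The same criteria hold on the real line.
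\end{abstract}

\maketitle

{\bf Introduction}. An operator with spectrum on the circle or on the line has two natural absolutely continuous (a.~c.) subspaces. The strong one goes back to Sakhnovich \cite{Sa}, and was extended beyond dissipative operators by Naboko \cite{N} and by Makarov and Vasyunin \cite{MV}. The weak one is due to Tikhonov \cite{T}. We recall them, together with the singular subspace, for the circle.

\begin{definition}\label{def}
Let $T$ be a bounded operator with $\sigma(T)\subset\T$, and let $\Delta=I-T^*T$ be its defect. Put
\begin{align*}
\wt H^w_\pm(T)&=\Big\{u\colon \sum_{n\ge0}|\langle T^{\mp n}u,v\rangle|^2<\infty\ \text{ for all } v\Big\},\\
\wt H_{ac}(T)&=\Big\{u\colon \sum_{n\in\Z}\langle|\Delta|T^nu,T^nu\rangle<\infty\Big\},\\
\wt H_s(T)&=\big\{u\colon f^+_{u,v},\ f^-_{u,v}\text{ exist and are equal a.~e., for all } v\big\}.
\end{align*}
Vectors of $\wt H^w_+\cap\wt H^w_-$ are called weak smooth, and those of $\wt H_{ac}$ strong smooth. The closures of these two sets are the weak and strong a.~c. subspaces, $H^w_{ac}(T)$ and $H_{ac}(T)$. The singular subspace $H_s(T)$ is the closure of $\wt H_s$, and $CN(T)$ is the closure of $\wt H^w_++\wt H^w_-$.
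\end{definition}

Here $f^\pm_{u,v}$ are the boundary values of the matrix element of the resolvent. By the Parseval equality, the sums above express the usual Hardy class conditions on the resolvent, as stated in \cite{R}. We study the properties
\begin{gather}
H^w_{ac}(T)\subset H_{ac}(T),\tag{E}\\
H^w_{ac}(T)^\perp=H_s(T^*),\tag{D}\\
CN(T)^\perp\subset H_s(T^*).\tag{D$'$}
\end{gather}
For completely non-unitary $T$ the inclusion opposite to (E) always holds \cite{MV,R}, so (E) says that the two a.~c. subspaces coincide. Property (D) is the duality of spectral components, and (D$'$) is a weaker form of it.

Both (E) and (D) are known when $\Delta$ is of trace class \cite{MV,T}, and under assumptions on boundary values of the characteristic function \cite{Ry}. Property (E) is also known for dissipative operators \cite{R0}. In the opposite direction, Romanov \cite{R} constructed, for each monotone non-summable sequence, perturbations of unitary operators with singular numbers dominated by it which violate (E) and (D$'$), respectively. The defects in both examples are indefinite and of a special form. He asked whether (D$'$) follows from the linear resolvent growth condition
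\begin{equation}
\sup_{z\notin\T}\big|1-|z|\big|\,\|(T-z)^{-1}\|<\infty.\tag{LRG}
\end{equation}

We decide, for every defect, compact or not, which of these properties it guarantees. Theorem \ref{main} says the following.
\begin{itemize}
\item A defect guarantees (D) if and only if it is of trace class.
\item A defect guarantees (E) if and only if its positive or its negative part is of trace class. The same condition is the criterion for (D$'$), and for (D) among operators obeying (LRG).
\end{itemize}
For compact defects the failure is as complete as possible, and occurs for weighted shifts. Theorem \ref{examples} gives, in particular,
\begin{itemize}
\item A contraction, with any prescribed compact defect outside the trace class, for which $H^w_{ac}(T)$ and $H_s(T^*)$ are both trivial.
\item An operator obeying (LRG) for which $CN(T)$ and $H_s(T^*)$ are both trivial.
\end{itemize}

The idea of separating the two a.~c. subspaces by a weighted shift similar to the unweighted one is taken from \cite{R}. The counterexamples to duality rest on a uniqueness theorem for trigonometric series (lemma \ref{unique}). It is akin to the theorem of Kozma and Olevski\u\i\ \cite{KO} on null series with a small anti-analytic part. Their theorem requires that part to decay faster than any power, while our weights may grow arbitrarily slowly. For related work on shifts with asymmetric weights see \cite{E}.

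The sufficiency part of theorem \ref{main} is proved in \S1. The weighted shifts are constructed in \S2, and general defects are reduced to them in \S3. In \S4 we prove the same criteria for bounded operators with real spectrum and a prescribed imaginary part. The Appendix contains the verification of (LRG).

NOTATION:

Hilbert spaces are separable, and $H$ is infinite dimensional.

$\D$, $\T$, $\C_\pm$ are the unit disk, the unit circle and the half-planes. Integrals and the norm $\|\cdot\|_2$ refer to the normalized Lebesgue measure $m$ on $\T$, whose points are denoted by $\zeta$.

$H^2$, $H^2_\pm$ are the Hardy classes in $\D$ and $\C_\pm$, scalar or vector valued.

$\bS^1$, $\bS^2$ are the trace and Hilbert--Schmidt classes.

$X_\pm=(|X|\pm X)/2$ for a selfadjoint $X$.

$f_{u,v}(z)=\langle(T-z)^{-1}u,v\rangle$. Its nontangential limits on $\T$ from inside and outside are $f^+_{u,v}$ and $f^-_{u,v}$.

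$\{e_n\}$ is the standard basis of $l^2(\Z)$, and $|\Lambda|$ is the number of points in $\Lambda\subset\Z$. The letter $C$ stands for various constants.

\bigskip

\S 1. Call a bounded selfadjoint operator $X$ \emph{balanced} if
\[ \min\sigma_{ess}(X)\le0\le\max\sigma_{ess}(X). \]
If $\sigma(T)\subset\T$, then the spectrum of $\Delta=I-T^*T$ lies in $(-\infty,1)$. Also, $\Delta$ is balanced, for otherwise $T$ or $T^{-1}$ would have essential norm less than $1$. Thus the next theorem covers all possible defects.

\begin{theorem}\label{main}
Let $\Delta$ be balanced, $\sigma(\Delta)\subset(-\infty,1)$, and let $\cT(\Delta)$ be the set of all operators $T$ with $I-T^*T=\Delta$ and $\sigma(T)\subset\T$.

{\rm(a)} Property {\rm(D)} holds for all $T\in\cT(\Delta)$ if and only if $\Delta\in\bS^1$.

{\rm(b)} The following are equivalent:
\begin{itemize}
\item[\textit{i})] $\Delta_+\in\bS^1$ or $\Delta_-\in\bS^1$;
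\item[\textit{ii})] {\rm(E)} holds for all $T\in\cT(\Delta)$;
\item[\textit{iii})] {\rm(D$'$)} holds for all $T\in\cT(\Delta)$;
\item[\textit{iv})] {\rm(D)} holds for all $T\in\cT(\Delta)$ obeying {\rm(LRG)};
\item[\textit{v})] {\rm(D$'$)} holds for all $T\in\cT(\Delta)$ obeying {\rm(LRG)}.
\end{itemize}
\end{theorem}

We begin with some symmetries. The subspaces $H^w_{ac}$, $CN$ and $H_s$ respect similarity and finite direct sums. They are the same for $T$ and $T^{-1}$; for $H_s$ this follows from
\begin{equation}\label{inverse}
(T^{-1}-z^{-1})^{-1}=-z-z^2(T-z)^{-1}.
\end{equation}
Hence (D) and (D$'$), as well as (LRG), are invariant under similarity and inversion. By the polar decomposition, the defect of $T^*$ is unitarily equivalent to $\Delta$, and that of $T^{-1}$ to $I-(I-\Delta)^{-1}$. So inversion interchanges the conditions $\Delta_+\in\bS^1$ and $\Delta_-\in\bS^1$.

\begin{proposition}\label{coin}
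Let $\sigma(T)\subset\T$ and $\Delta=K_1-K_2$, where $K_1,K_2\ge0$ are bounded and one of them is of trace class. Then every weak smooth vector $u$ satisfies
\begin{equation}\label{smooth}
\sum_{n\in\Z}\langle(K_1+K_2)T^nu,T^nu\rangle<\infty.
\end{equation}
In particular, \textit{i}) implies \textit{ii}).
\end{proposition}

\begin{proof}
By the closed graph theorem, $\sum_n|\langle T^nu,v\rangle|^2\le C\|v\|^2$. Hence $\|T^nu\|^2\le C$, and $\sum_n\langle KT^nu,T^nu\rangle\le C\operatorname{tr}K$ for every positive $K\in\bS^1$. Since
\begin{equation}\label{tele}
\langle(K_1-K_2)T^nu,T^nu\rangle=\|T^nu\|^2-\|T^{n+1}u\|^2,
\end{equation}
the partial sums of the series for $K_1$ and for $K_2$ differ by at most $C$. So both series converge.
\end{proof}

The identity (\ref{tele}) also shows that, for any $K_1,K_2\ge0$ with difference $\Delta$, condition (\ref{smooth}) implies that $\|T^nu\|$ converges as $n\to+\infty$. If $T$ is power bounded, the set of vectors with the latter property is closed. Therefore
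\begin{equation}\label{limit}
\sup_{n\ge0}\|T^n\|<\infty,\ \ u\in H_{ac}(T)\ \Longrightarrow\ \lim_{n\to+\infty}\|T^nu\|\text{ exists}.
\end{equation}

For duality we need a one-sided variant of the classical construction of a scalar multiple by means of a determinant.

\begin{lemma}\label{det}
Let $\sigma(T)\subset\T$ and $T^*T\le I+Q^2$, where $0\le Q\in\bS^2$. There is a bounded analytic function $\delta\not\equiv0$ in $\D$ such that, for all $u\in H$ and $0<r<1$, the function $G(z)=(I-zT)^{-1}u$ satisfies
\[ \int\|(\delta QG)(r\zeta)\|^2\le\|u\|^2,\qquad (1-r^2)\int\|(\delta G)(r\zeta)\|^2\le4\|u\|^2. \]
\end{lemma}

\begin{proof}
Put $B=(I+Q^2)^{-1/2}$ and $T_1=TB^2$. Then $T=T_1+T_1Q^2$ and $\|T_1h\|\le\|Bh\|$. Thus $T_1$ is a contraction with $\|BQh\|^2\le\|h\|^2-\|T_1h\|^2$, and the $H^2$-norm of $BQ(I-zT_1)^{-1}u$ is at most $\|u\|$. Let
\[ Y(z)=z(I-zT_1)^{-1}T_1Q,\qquad \Theta(z)=B(I-QY(z)). \]
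If $x=Y(z)h$, then $x=zT_1(x+Qh)$, so $\|x\|\le|z|\,\|B(x+Qh)\|$. The identity
\[ \|B(x+Qh)\|^2+\|B(h-Qx)\|^2=\|x\|^2+\|h\|^2 \]
now gives $\|\Theta(z)h\|^2+(1-|z|^2)\|Y(z)h\|^2\le\|h\|^2$.

The function $I-\Theta$ is analytic with values in $\bS^1$. Put $\delta=\det\Theta$; then $\delta(0)=\det B>0$. The number $|\delta|^2=\det\Theta^*\Theta$ is a product of eigenvalues lying in $[0,1]$, so $|\delta|\le1$ and $|\delta|\,\|h\|\le\|\Theta h\|$. Finally,
\[ G=(I-zT_1)^{-1}u+YQG,\qquad\text{whence}\qquad \Theta QG=BQ(I-zT_1)^{-1}u. \]
The second equality yields the first estimate. The first equality then yields the second estimate.
\end{proof}

The next proposition completes the sufficiency part of theorem \ref{main}. The case $\Delta\in\bS^1$ is known \cite{MV,T}, and is included because it needs no extra work.

\begin{proposition}\label{dual}
Let $\sigma(T)\subset\T$, and let $\Delta_+$ or $\Delta_-$ be of trace class. Then {\rm(D$'$)} holds. If, in addition, $\Delta\in\bS^1$ or $T$ obeys {\rm(LRG)}, then {\rm(D)} holds.
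\end{proposition}

\begin{proof}
We may assume that $\Delta_-\in\bS^1$. Given $u$, apply lemma \ref{det} to $T^*$ with $Q^2=(I-TT^*)_-+\langle\cdot,u\rangle u$. Since $|f_{u,v}(1/\bar z)|\le\|Q(I-zT^*)^{-1}v\|$ for $z\in\D$, the limits $f^-_{u,v}$ exist a.~e., and
\begin{equation}\label{outer}
\|\phi_uf^-_{u,v}\|_2\le\|v\|\quad\text{for all }v,
\end{equation}
where $\phi_u$ is the outer factor of $\delta$. We shall also use the identity
\begin{equation}\label{shift}
f_{Tu,v}(z)=f_{u,T^*v}(z)=zf_{u,v}(z)+\langle u,v\rangle.
\end{equation}

$1^\circ$. \emph{Property} (D$'$). Define vectors $u_n$, $n\ge1$, by $\langle u_n,v\rangle=\int\zeta^n\phi_uf^-_{u,v}$. By (\ref{shift}), $Tu_n=u_{n+1}$, and so $u_n\in\wt H^w_-$ by the Bessel inequality. Fix $v\perp CN(T)$. Then $\phi_uf^-_{u,v}\in H^2$ for every $u$, so $f^-_{u,v}$ is the boundary function of a function $F_u$ of the Smirnov class in $\D$. Such functions are determined by their boundary values. Hence $F_u$ is linear in $u$, and $F_{Tu}(z)-zF_u(z)=\langle u,v\rangle$ in $\D$. Fixing $z$ and substituting $(T-z)^{-1}u$ for $u$, we get $F_u(z)=f_{u,v}(z)$. Thus $f^+_{u,v}=f^-_{u,v}$ a.~e. for all $u$, which means that $v\in\wt H_s(T^*)$.

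$2^\circ$. \emph{Reduction of} (D) \emph{to an estimate.} Write $j_{u,v}=f^+_{u,v}-f^-_{u,v}$. For a weak smooth $u$, this is the $L^2$ function with Fourier coefficients $\langle T^{-n-1}u,v\rangle$, $n\in\Z$. So $H_s(T^*)\perp H^w_{ac}(T)$. Suppose that the limits $f^+_{u,v}$ exist a.~e. for all $u,v$, and that for every $u$ there is a measurable function $\omega_u>0$ with
\begin{equation}\label{jump}
\|\omega_uj_{u,v}\|_2\le\|v\|\quad\text{for all }v.
\end{equation}
Define $u_n$, $n\in\Z$, by $\langle u_n,v\rangle=\int\zeta^n\omega_uj_{u,v}$. As before, $Tu_n=u_{n+1}$, and these vectors are weak smooth. If $v\perp H^w_{ac}(T)$, it follows that $j_{u,v}=0$ for all $u$. This gives (D).

If $\Delta\in\bS^1$, the supposition follows from (\ref{outer}) for $T$ and for $T^{-1}$, in view of (\ref{inverse}).

$3^\circ$. \emph{The estimate under} (LRG). Let $1/2<|z|<1$ and $z'=1/\bar z$. The resolvent identity and (LRG) give $\|(T-z)^{-1}u\|\le C\|(T-z')^{-1}u\|$. Using the resolvent identity once more, we obtain
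\[ |f_{u,v}(z)-f_{u,v}(z')|^2\le C\,a(\bar z)\,a_*(z), \]
where
\[ a(z)=(1-|z|^2)\|(I-zT)^{-1}u\|^2,\quad a_*(z)=(1-|z|^2)\|(I-zT^*)^{-1}v\|^2. \]
Take $Q^2=\Delta_-$ in lemma \ref{det}. From $G-u=zTG$ we get $a\le2|\langle G,u\rangle|+\|QG\|^2$. Hence $a$ is nontangentially bounded at almost every point of $\T$, and so, in the same way, is $a_*$. Then $f_{u,v}|_\D$ is nontangentially bounded a.~e., and $f^+_{u,v}$ exists a.~e. by the local Fatou theorem \cite[Ch.~XIV]{Z}. Moreover,
\[ |j_{u,v}(\zeta)|^2\le CA(\zeta)\liminf_{r\to1}a_*(r\zeta),\qquad A(\zeta)=1+\sup_ra(r\bar\zeta), \]
and $A$ is finite a.~e. and independent of $v$. The second estimate of lemma \ref{det}, applied to $T^*$, and the Fatou lemma give $\int|\delta|^2A^{-1}|j_{u,v}|^2\le C\|v\|^2$. This is (\ref{jump}).
\end{proof}

\bigskip

\S 2. In this section we prove the necessity part of theorem \ref{main}, in a stronger form, for diagonalizable defects.

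\begin{theorem}\label{examples}
Let $\Delta$ be as in theorem \ref{main} and have an orthonormal basis of eigenvectors. For instance, $\Delta$ may be any compact selfadjoint operator with eigenvalues less than $1$.
\begin{itemize}
\item[\textit{i})] If $\Delta\notin\bS^1$, then $\cT(\Delta)$ contains a bilateral weighted shift $T$ with $H^w_{ac}(T)=H_s(T^*)=\{0\}$.
\item[\textit{ii})] If $\Delta_+,\Delta_-\notin\bS^1$, then $\cT(\Delta)$ contains a bilateral weighted shift $T$ obeying {\rm(LRG)} with $CN(T)=H_s(T^*)=\{0\}$.
\item[\textit{iii})] If $\Delta_+,\Delta_-\notin\bS^1$, then $\cT(\Delta)$ contains a bilateral weighted shift $T$, similar to the unweighted one, with $H^w_{ac}(T)=H$ and $H_{ac}(T)=\{0\}$.
\end{itemize}
\end{theorem}

By the polar decomposition, these operators differ from unitary ones by operators with the singular numbers of $|T|-I$. So the singular numbers, which are estimated from above in \cite[Theorems 3 and 5]{R}, can be prescribed exactly.

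For a real sequence $\beta=\{\beta_n\}_{n\in\Z}$ with bounded differences, let
\[ S_\beta e_n=\exp(\beta_{n+1}-\beta_n)\,e_{n+1}. \]
Then $\|S_\beta^s\|=\sup_n\exp(\beta_{n+s}-\beta_n)$ for $s\in\Z$. If $b-\beta$ is bounded, $S_b$ is similar to $S_\beta$.

\begin{lemma}\label{unique}
Let $\sigma(S_\beta)\subset\T$, and put $M_k=2^{5^k}$. Suppose there are positive integers $N_k$ with $N_{k+1}\ge M_k^{2M_k}N_k$ such that, for every $k\ge1$,
\begin{itemize}
\item[\textit{i})] $\beta_n\ge-k$ for $|n|\le N_k$;
\item[\textit{ii})] $\beta_n\ge4^k$ throughout at least one of the intervals $[N_k,N_{k+2}]$ and $[-N_{k+2},-N_k]$.
\end{itemize}
Then $H_s(S_\beta)=\{0\}$.
\end{lemma}

\begin{proof}
Suppose that $x\in\wt H_s(S_\beta)$ and $\|x\|=1$. Put $u_n=e^{-\beta_n}x_n$. For $z\in\D$,
\begin{equation}\label{abel}
\langle(I-zS_\beta^{\mp1})^{-1}x,e_j\rangle=e^{\beta_j}\sum_{s\ge0}u_{j\pm s}z^s.
\end{equation}
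Consider the maps $v\mapsto\langle v,(I-r\zeta S_\beta^{\mp1})^{-1}x\rangle$, $0<r<1$. They are linear and continuous from $l^2(\Z)$ to the space of measurable functions on $\T$ with convergence in measure. For each $v$ the supremum in $r$ of the modulus is finite a.~e., because $x\in\wt H_s$. By the Banach--Steinhaus theorem \cite[Theorem 2.6]{Ru} the maps are equicontinuous. Thus the functions (\ref{abel}), with $z=r\zeta$, are \emph{bounded in measure}: the measure of the set where the modulus exceeds $t$ tends to $0$ as $t\to\infty$, uniformly in $j$ and $r$.

Put $\eps_k=\exp(-4^k)$ and $p_k=2^{-k}$; below $k$ is large. By \textit{i}), the sum of $|u_n|^2$ over $|n|\le N_{k+1}$ is at most $e^{2k+2}$. Hence one of the numbers $M_k^{2i}N_k$, $0\le i<M_k$, which we call $a_k$, satisfies
\begin{equation}\label{gap}
\sum_{a_k<|n|\le M_k^2a_k}|u_n|^2\le e^{2k+2}/M_k\le\eps_k^2.
\end{equation}
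Note that $N_k\le a_k$ and $M_k^2a_k\le N_{k+1}$. Let $g_k=\sum_{|n|\le a_k}u_n\zeta^n$, so that $\|g_k\|_2\le e^{k+1}$. We claim that

$1^\circ$. The sequence $g_k/\eps_k$ is bounded in measure.

$2^\circ$. $\int|g_{k+1}|^{p_k}\ge\int|g_k|^{p_k}-4\exp(-2^k)$.

Fix $k$ and omit it from $a_k,M_k,\eps_k,p_k$. Suppose that \textit{ii}) holds on the negative interval. The other case is obtained by replacing $n,\zeta$ with $-n,\bar\zeta$ and taking the other sign in (\ref{abel}). Put
\[ r=\exp\Big(-\frac1{Ma}\Big),\qquad h_d=\sum_{n=-a}^dr^{n+a}u_n\zeta^n\quad(a\le d\le\infty). \]
Then $\|h_d-g_k\|_2\le3\eps$. Indeed, the terms with $|n|\le a$ contribute at most $2e^{k+1}/M\le\eps$, and those with $a<n\le M^2a$ at most $\eps$ by (\ref{gap}). For $n>M^2a$, let $l\ge1$ be the least integer with $n\le N_{k+l+1}$. Then $n>lM^2a$, and
\[ r^n|u_n|\le e^{-lM+k+l+1}|x_n|\le\eps|x_n|. \]

By (\ref{abel}) with $j=-a$, the functions $h_\infty/\eps$ are bounded in measure uniformly in $k$, and $1^\circ$ follows. Next, let $d=a_{k+1}$ and $\Psi(z)=\sum_{n=-a}^du_nz^{n+a}$. Then $|\Psi(r\zeta)|=|h_d(\zeta)|$, and $\|g_{k+1}-\zeta^{-a}\Psi\|_2\le\eps$ by \textit{ii}). The function $|\Psi|^p$ is subharmonic and $t\mapsto t^p$ is subadditive, so
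\[ \int|g_{k+1}|^p\ge\int|\Psi|^p-\eps^p\ge\int|h_d|^p-\eps^p\ge\int|g_k|^p-4\eps^p. \]
This is $2^\circ$.

We now show that the two claims are incompatible. Let $\mu_k=\int|g_k|^{p_k}$ and $E_k=\{|g_k|>\eps_k^{1/2}\}$. By $1^\circ$, $m(E_k)\to0$, and therefore
\begin{equation}\label{zero}
\mu_k\le\eps_k^{p_k/2}+m(E_k)^{1-p_k/2}e^{(k+1)p_k}\longrightarrow0.
\end{equation}
On the other hand, if $0<q<p\le1$, $K\ge1$ and $\|g\|_2\le K$, the H\"older inequality gives
\begin{equation}\label{holder}
\Big(\int|g|^p\Big)^{1/(2-p)}\le K^{2p}\Big(\int|g|^q\Big)^{1/(2-q)}.
\end{equation}
Some coefficient $u_n$ is nonzero, so $\int|g_k|$ is bounded away from $0$. By (\ref{holder}) with $p=1$ and $q=p_k$, we have $\mu_k\ge C^{-1}e^{-4k}$. Hence the right side of $2^\circ$ is at least $(1-2^{-k})\mu_k$. Applying (\ref{holder}) to $g_{k+1}$ with $p=p_k$ and $q=p_{k+1}$, we find
\[ \mu_{k+1}^{1/(2-p_{k+1})}\ge(1-2^{-k})\exp\big(-(2k+4)2^{-k}\big)\,\mu_k^{1/(2-p_k)}. \]
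The infinite product of the factors on the right is positive. Thus $\liminf\mu_k>0$, contrary to (\ref{zero}).
\end{proof}

Next we arrange the eigenvalues of $\log|T|$ so that their partial sums follow a given pattern. Call a bounded countable family $\cX$ of real numbers \emph{two-sided} if its positive and its negative members both have divergent sums. Call it \emph{one-sided} if the negative members have a divergent sum, the positive ones have a finite sum, and some infinite subfamily is absolutely summable. A family of either kind splits into any finite or countable number of subfamilies of the same kind.

\begin{lemma}\label{arrange}
Let $\{\ell_i\}_{i\in\Z}$ be integers with $|\ell_i-\ell_{i-1}|=1$, and let $\cX$ be a family with members in $[-c,c]$. Assume that $\cX$ is two-sided, or that $\cX$ is one-sided and $\ell_i=-i$. Then there are numbers $\nu_i$ with the following property.

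Let $\Z$ be divided into consecutive finite intervals $\Lambda_i$ with $|\Lambda_i|>\nu_i$, and let $\beta=\ell_i$ on $\Lambda_i$. Then there is a sequence $b$ such that the differences $b_{n+1}-b_n$ enumerate $\cX$ and $b-\beta$ is bounded. In the two-sided case, $|b-\beta|\le2c+1$.
\end{lemma}

\begin{proof}
We choose numbers $t_i$ with $|t_i-\ell_i|\le c$ and disjoint finite, possibly empty, subfamilies $F_i$ whose members have one sign and add up to $t_i-t_{i-1}$. To do so, start from $t_0=\ell_0$ and proceed in both directions. At each step take the first unused terms of a divergent series of the required sign until the sum comes within $c$ of the next level.

In the one-sided case, first set aside an infinite absolutely summable subfamily containing all nonnegative members. Divide the rest into two divergent series, one for each direction. Both get exhausted, since $|t_i|\to\infty$. In the two-sided case, split $\cX$ into three two-sided subfamilies, draw the $F_i$ from the first, and add its unused members to the second. As in Riemann's rearrangement theorem, the second and the third can be enumerated with partial sums in $[-c,c]$. In both cases, the members outside $\bigcup F_i$ form two infinite sequences with bounded partial sums.

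Let $\nu_i$ be the size of $F_i$, and place $F_i$ at $\nu_i$ points of $\Lambda_i$. Fill the vacant points $n\ge0$ and $n<0$ with the two sequences, moving away from the origin. Take the number placed at $n$ for $b_{n+1}-b_n$. With a suitable additive constant, $b$ is the sum of two sequences. One lies between $t_{i-1}$ and $t_i$ on $\Lambda_i$, and the values of the other are, up to sign, the partial sums just mentioned.
\end{proof}

\begin{proposition}\label{shifts}
In each of the following cases the family $\cX$ can be enumerated as $\{b_{n+1}-b_n\}$ so that $S=S_b$ satisfies $\|S^n\|\le C(1+|n|)^3$, $n\in\Z$, and has the properties listed.
\begin{itemize}
\item[(A)] $\cX$ is one-sided: $H_s(S)=\{0\}$, and $b_n\to-\infty$ as $n\to+\infty$.
\item[(B)] $\cX$ is two-sided: $H_s(S)=\{0\}$, $S$ obeys {\rm(LRG)}, and $\liminf b_n=-\infty$ both as $n\to+\infty$ and as $n\to-\infty$.
\item[(C)] $\cX$ is two-sided: $b$ is bounded, and for every $x\ne0$ the sequence $\|S^nx\|$ has no limit as $n\to+\infty$.
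\end{itemize}
\end{proposition}

\begin{proof}
We apply lemma \ref{arrange}. In cases (A) and (B) it is enough to check the properties for $\beta$ in place of $b$.

(A) Let $\ell_i=-i$, and require that $0\in\Lambda_0$ and $|\Lambda_i|>\max(\nu_i,2^{|i|})$. First choose the $\Lambda_i$ with $i\le0$. Then choose $N_k$, growing as in lemma \ref{unique}, with $\beta_{-N_k}\ge4^k$. Finally, choose the $\Lambda_k$, $k>0$, with $|\Lambda_k|\ge N_k$. Conditions \textit{i}) and \textit{ii}) of lemma \ref{unique} hold. If $|\beta_{n+s}-\beta_n|=d\ge2$, then $|s|\ge2^{d/2-1}$, which gives the bound on the powers.

(B) We take a slowly growing even sequence and make rare deep dips in it on alternating sides. Let $\beta=\alpha-\gamma$, where $\gamma$ is the sum of $\gamma^k$ over even $k\ge2$, and
\begin{equation}\label{weight}
\begin{aligned}
\alpha_n&=\#\{i\ge1\colon\tau_i\le|n|\},\\
\gamma^k_n&=\#\{1\le i\le4^k+k\colon|n-n_k|<d_{k,i}\}.
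\end{aligned}
\end{equation}
Here $\tau_i$ and $d_{k,i}$ are positive integers with $\tau_{i+1}\ge e^8\tau_i$ and $d_{k,i+1}\ge e^8d_{k,i}$, and $n_k$ is an integer of sign $(-1)^{k/2}$. The support $J_k$ of $\gamma^k$ is to lie in $\{\tau_{4^k}<|n|<\tau_{4^k+1}-1\}$, and the distance between any two supports is to exceed both their lengths.

The sequence $\{\ell_i\}$ of successive values of $\beta$ does not depend on the parameters, so the $\nu_i$ are known in advance. Choose the $\tau_i$ one after another. For even $k$, right after $\tau_{4^k}$, choose $d_{k,1},d_{k,2},\dots$ and then $n_k$. If each parameter is large enough in modulus, all the requirements are met, $|\Lambda_i|>\nu_i$, and $N_k=\tau_{4^k}$ grows as in lemma \ref{unique}.

The minimum of $\beta$ on $J_k$ is $\beta_{n_k}=-k$. This gives the lower limits and condition \textit{i}) of that lemma. The set $\{N_k\le|n|\le N_{k+2}\}$ meets only one of the supports, which gives \textit{ii}). The bound on the powers and (LRG) are proved in the Appendix.

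(C) Let $\ell_i$ run back and forth between $0$ and an integer $h>4c+2$, and let $|\Lambda_i|\to\infty$. With $u_n=e^{-b_n}x_n$ we have $u\in l^2$ and $\|S^sx\|^2=\sum_ne^{2b_{n+s}}|u_n|^2$. Let $s$ run over the midpoints of the $\Lambda_i$ with $\ell_i=0$, and then of those with $\ell_i=h$. We get
\[ \liminf_{s\to+\infty}\|S^sx\|\le e^{2c+1}\|u\|<e^{h-2c-1}\|u\|\le\limsup_{s\to+\infty}\|S^sx\|. \qedhere \]
\end{proof}

\begin{proof}[Proof of theorem \ref{examples}]
For any operator $S$ with $\sigma(S)\subset\T$,
\begin{equation}\label{total}
\liminf_{n\to+\infty}\|S^{\pm n}x\|=0\text{ for a total set of }x\ \Longrightarrow\ \wt H^w_\pm(S^*)=\{0\}.
\end{equation}
Indeed, if $y\in\wt H^w_\pm(S^*)$, then the sequence $(S^*)^{\mp n}y$, $n\ge0$, is bounded, and $\langle y,x\rangle=\langle(S^*)^{\mp n}y,S^{\pm n}x\rangle$.

Passing to inverses if necessary, assume that $\Delta_+\notin\bS^1$. The eigenvalues of $\frac12\log(I-\Delta)$ form a one-sided family if $\Delta_-\in\bS^1$, and a two-sided one otherwise. Let $S$ be given by proposition \ref{shifts}. Both $S$ and $S^*$ are unitarily equivalent to members of $\cT(\Delta)$. Since $\|S^ne_j\|=\exp(b_{n+j}-b_j)$, (\ref{total}) shows that $T=S^*$ satisfies \textit{i}) in case (A), and \textit{ii}), hence also \textit{i}), in case (B). In case (C) the operator $T=S$ is similar to the unweighted shift, so $H^w_{ac}(T)=H$, while $H_{ac}(T)=\{0\}$ by (\ref{limit}).
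\end{proof}

\begin{remark}
For $\Delta\ge0$ the operator in \textit{i}) is a contraction, and its characteristic function has boundary values from inside the disk. Such one-sided boundary values are therefore not sufficient for {\rm(D)}; compare \cite{Ry} and \cite[\S2]{R}.
\end{remark}

\bigskip

\S 3. A general defect may have no eigenvectors. We get around this by choosing $T$ so that $|T^2|$ has many.

\begin{lemma}\label{cells}
Let $X$ be balanced and $X_-\notin\bS^1$. There are countably many mutually orthogonal nonzero reducing subspaces $K_\iota$ of $X$, called cells, such that
\begin{itemize}
\item[\textit{i})] each cell is two-dimensional or contains no eigenvectors, and the orthogonal complement of their sum is infinite dimensional;
\item[\textit{ii})] every family of numbers $x_\iota\in\conv\sigma(X|_{K_\iota})$ is one-sided if $X_+\in\bS^1$, and two-sided otherwise.
\end{itemize}
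\end{lemma}

\begin{proof}
If $X_-$ is not compact, the spectral subspace of some half-line $(-\infty,-\eps]$ is infinite dimensional. Its continuous part or its pure point part then provides infinitely many cells. If $X_-$ is compact, order the negative eigenvalues by decreasing modulus and pair the neighbours. In both cases the $x_\iota$ add up to $-\infty$. If $X_+\notin\bS^1$, do the same on the positive side.

If $X_+\in\bS^1$, then $0\in\sigma_{ess}(X)$. In this case, before doing the above, set aside infinitely many cells with $\sum\|X|_{K_\iota}\|<\infty$. If $0$ is in the essential spectrum of the pure point part, they are spanned by pairs of eigenvectors. Otherwise take all but one of the nonzero spectral subspaces of the continuous part for the intervals $[-2^{-j},-2^{-j-1})$, $j\ge0$. On the complement of these cells, $X_-$ is still not of trace class.

Finally, divide the cells into two families with property \textit{ii}) and keep only one of them.
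\end{proof}

\begin{proof}[End of the proof of theorem \ref{main}]
In view of \S1, it remains to produce counterexamples, and we may assume that $\Delta_+\notin\bS^1$. Let $P=(I-\Delta)^{1/2}$, and apply lemma \ref{cells} to $\log P$.

$1^\circ$. Split a cell $K$ into reducing subspaces $K'\oplus K''$ of equal dimension. There are unit vectors $e\in K'$ and $f\in K''$ with
\[ \|Pe\|\,\|P^{-1}e\|=\|Pf\|\,\|P^{-1}f\|. \]
Indeed, for a two-dimensional cell both sides equal $1$. Otherwise each side is a continuous function on a connected sphere, is greater than $1$, and has infimum $1$. Put $\lambda=\|Pe\|/\|P^{-1}f\|$. The pairs $(Pe,\lambda P^{-1}e)$ and $(\lambda P^{-1}f,Pf)$ have the same Gram matrix, so some unitary $W\colon K'\to K''$ takes the first to the second. Then $PWPe=\lambda f$ and $PW^*Pf=\lambda e$. Thus $e$ is an eigenvector of $|PWP|$ with eigenvalue $\lambda$, and $\frac12\log\lambda\in\conv\sigma(\log P|_K)$.

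Split the complement of the cells into two infinite dimensional reducing subspaces, and join them by any unitary map. Taking orthogonal sums, we obtain $H=H'\oplus H''$, $P=P'\oplus P''$, and a unitary $W\colon H'\to H''$. Let $P''WP'=U_0R$ be the polar decomposition. The positive operator $R$ in $H'$ has an orthonormal system of eigenvectors, one for each cell. The logarithms of the corresponding eigenvalues form a family $\cX$ with members in some $[-c,c]$. It is one-sided if $\Delta_-\in\bS^1$ and two-sided otherwise.

For a unitary $U$ in $H'$, put
\[ T=\begin{pmatrix}0&UU_0^*P''\\WP'&0\end{pmatrix}. \]
Then $T^*T=P^2$ and
\begin{equation}\label{square}
T^2=UR\oplus(WP')\,UR\,(WP')^{-1}.
\end{equation}

$2^\circ$. Split $\cX$ into subfamilies $\cX_0,\cX_1,\dots$ of the same kind. Let $H_0$ be the closed span of the eigenvectors belonging to $\cX_0$, and let $S$ be a shift given by proposition \ref{shifts} for $\cX_0$. Define $U$ on $H_0$ so that $UR|_{H_0}$ is unitarily equivalent to $S^*$ in cases (A) and (B), and to $S$ in case (C).

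From each $\cX_j$, $j\ge1$, select two disjoint infinite sequences with partial sums in $[-c,c]$. Denote their eigenvectors by $e_{j,1},e_{j,2},\dots$ and $e_{j,-1},e_{j,-2},\dots$. The orthogonal complement of all these vectors in $H'\ominus H_0$ is infinite dimensional and reduces $R$. Let $\{e_{j,0}\}_{j\ge1}$ be an orthonormal basis of it, and put $Ue_{j,n}=e_{j,n+1}$. The operator $UR$ maps the closed span $E_n$ of $\{e_{j,n}\}_{j\ge1}$ onto $E_{n+1}$. On each $E_n$, every integer power of $UR$ has norm at most $e^{4c}\max\|R^{\pm1}\|$. So these powers are uniformly bounded on $H'\ominus H_0$. By (\ref{square}), $\sigma(T)\subset\T$, that is, $T\in\cT(\Delta)$.

$3^\circ$. Separating even and odd powers shows that $\wt H^w_\pm(T)=\wt H^w_\pm(T^2)$. The identities
\begin{gather*}
2z(T^2-z^2)^{-1}=(T-z)^{-1}-(T+z)^{-1},\\
(T-z)^{-1}=(T+z)(T^2-z^2)^{-1}
\end{gather*}
show that $H_s(T^*)\subset H_s(T^{*2})$, and that (LRG) for $T^2$ implies (LRG) for $T$. Recall that $H_0$ reduces $T^2$, and that $T^2|_{H_0}$ is one of the operators constructed in theorem \ref{examples}.

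In case (A), $H_0$ is orthogonal to both $H^w_{ac}(T)$ and $H_s(T^*)$, so (D) fails. In case (B), $T$ obeys (LRG) and $H_0$ is orthogonal to both $CN(T)$ and $H_s(T^*)$, so (D$'$) and (D) fail. In case (C), $T$ is power bounded and $H_0\subset H^w_{ac}(T)$, while $H_0\cap H_{ac}(T)=\{0\}$ by (\ref{limit}). So (E) fails.
\end{proof}

\bigskip

\S 4. Let $L=A+iV$ be a bounded operator with real spectrum, where $A$ and $V$ are selfadjoint. Here $\wt H^w_\pm(L)$ consists of the $u$ such that $\langle(L-z)^{-1}u,v\rangle\in H^2_\pm$ for all $v$. The set $\wt H_{ac}(L)$ consists of the $u$ such that $|V|^{1/2}(L-z)^{-1}u$ belongs to $H^2_\pm$ in both half-planes. The set $\wt H_s(L)$ is defined by nontangential limits on $\R$. The four subspaces and the properties (E), (D), (D$'$) are then defined as before, and (LRG) means that $|\im z|\,\|(L-z)^{-1}\|$ is bounded. None of these changes when $L$ is multiplied by a nonzero real number.

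If $\sigma(L)\subset\R$, then $V$ is balanced, since otherwise the essential spectrum of $L$ would lie in an open half-plane $\C_\pm$.

\begin{theorem}\label{line}
Let $V$ be balanced, and let $\cL(V)$ be the set of bounded operators with real spectrum and imaginary part $V$. All assertions of theorem \ref{main} remain true with $\Delta$ and $\cT(\Delta)$ replaced by $V$ and $\cL(V)$.
\end{theorem}

We shall use the following theorem of Radjavi \cite{Ra}.

{\it Every balanced operator in a separable infinite dimensional Hilbert space has the form $Z^*Z-ZZ^*$ with a bounded $Z$.}

It implies that every balanced operator is the imaginary part of an operator similar to a bounded selfadjoint one. Indeed, write $Z=Z_1+iZ_2$ with selfadjoint $Z_1,Z_2$, and take a real $s$ such that $G=Z_2+s$ is positive and invertible. Then $Z^*Z-ZZ^*=\im(-4Z_1G)$, and $Z_1G$ is similar to $G^{1/2}Z_1G^{1/2}$.

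\begin{proof}
$1^\circ$. \emph{Sufficiency.} Let $T=(L-i)(L+i)^{-1}$ and $w=(z-i)/(z+i)$. Then
\[ (T-w)^{-1}=\frac{z+i}{2i}(L+i)(L-z)^{-1}. \]
Hence $L$ and $T$ have the same sets $\wt H^w_\pm$ and $\wt H_s$, and each of (D), (D$'$), (LRG) holds for $L$ if and only if it holds for $T$. Further, $I-T^*T=K_1-K_2$ with
\[ K_1=4(L^*-i)^{-1}V_+(L+i)^{-1},\qquad K_2=4(L^*-i)^{-1}V_-(L+i)^{-1}, \]
and $u\in\wt H_{ac}(L)$ is equivalent to (\ref{smooth}). If $V_\pm\in\bS^1$, then $(I-T^*T)_\pm\in\bS^1$. The sufficiency assertions therefore follow from propositions \ref{coin} and \ref{dual}. Note also that (\ref{limit}) holds for $u\in H_{ac}(L)$.

$2^\circ$. \emph{Examples with a compact imaginary part.} Changing the sign of $L$, assume that $V_+\notin\bS^1$. Apply lemma \ref{cells} to $-V$, take a unit vector $\xi_\iota$ in each cell, and put $y_\iota=\langle V\xi_\iota,\xi_\iota\rangle$. The compression of $V$ to the closed span of the $\xi_\iota$ is diagonal. Split $\{y_\iota\}$ into subfamilies $Y_1,Y_2,Y_3$ so that each $-Y_j$ is of the same kind as $\{-y_\iota\}$.

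Choose a nonincreasing non-summable sequence $\pi^+_n\in(0,1)$, tending to $0$, whose terms are majorized by distinct members of $Y_1$. In the two-sided case choose such a sequence $\pi^-_n$ for $-Y_1$ as well. Let $S=S_b$ be a shift from proposition \ref{shifts} whose defect has exactly the eigenvalues $\pi^+_n$ in case (A), and $\pi^+_n,-\pi^-_n$ in cases (B) and (C).

For $\varphi\in C^\infty(\T)$ supported in the left semicircle, put $x_\varphi=\sum_ne^{b_n}\widehat\varphi(n)e_n$. Let $H_0$ be the closure of the set of these vectors. Since $Sx_\varphi=x_{\zeta\varphi}$, it is invariant under $S^{\pm1}$. Let $S_0=S|_{H_0}$. The bound on the powers shows that $\sigma(S_0)\subset\T$, that $\psi(S_0)$ is bounded for every $\psi\in C^\infty(\T)$, and that $\|S^nx_\varphi\|\le C_\varphi e^{b_n}$. Taking $\psi=(1-\zeta)^{-1}$ on the left semicircle, we see that $I-S_0$ is invertible. Thus $L_0=i(I+S_0)(I-S_0)^{-1}$ is bounded, has real spectrum, and has $S_0$ as its Cayley transform.

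In cases (A) and (B), $H_s(L_0)=\{0\}$ because $\wt H_s(S_0)\subset\wt H_s(S)$. By (\ref{total}), $H^w_{ac}(L_0^*)=\{0\}$ in case (A). In case (B), $CN(L_0^*)=\{0\}$ and $L_0$ obeys (LRG). In case (C) all $x_\varphi$ are weak smooth, since $b$ is bounded and $\widehat\varphi\in l^1$. So $H^w_{ac}(L_0)=H_0$, while $H_{ac}(L_0)=\{0\}$ by (\ref{limit}).

$3^\circ$. \emph{Prescribing the imaginary part.} Let $\kappa=\|(I-S_0)^{-1}\|^2$. The operator
\[ V_0=\im L_0=(I-S_0^*)^{-1}(I-S_0^*S_0)(I-S_0)^{-1} \]
is compact, since $I-S_0^*S_0$ is a compression of $I-S^*S$. In case (A) it is positive and injective. By the minimax principle, the $n$-th positive eigenvalue of $\pm V_0/\kappa$ is at most $\pi^\pm_n$.

It follows that each eigenvalue of $V_0/\kappa$, counted with multiplicity, lies between two members of $Y_1\cup Y_2$, with all the pairs disjoint. For a nonzero eigenvalue take its majorant from $Y_1$, together with a member of $Y_2$ which is small enough or of the opposite sign. For a zero eigenvalue take two members of $Y_2$ of opposite signs. In the span of each corresponding pair of vectors $\xi_\iota$ choose a unit vector on which the form of $V$ equals the eigenvalue. This identifies $H_0$ with a subspace of $H$ so that
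\[ \kappa V=\begin{pmatrix}V_0&B\\B^*&V_1\end{pmatrix}\quad\text{in }H=H_0\oplus H_1. \]
The operator $V_1$ is balanced, because $H_1$ contains the vectors $\xi_\iota$ belonging to $Y_3$. So $V_1=\im L_1$ for some $L_1$ similar to a bounded selfadjoint operator. Adding a real constant to $L_1$, we make the spectra of $L_0$ and $L_1$ disjoint. Put
\[ L=\begin{pmatrix}L_0&2iB\\0&L_1\end{pmatrix}. \]
Then $\im L=\kappa V$, and $L$ is similar to $L_0\oplus L_1$ by a similarity which is the identity on $H_0$. Both $L/\kappa$ and $-L^*/\kappa$ belong to $\cL(V)$.

In case (A), $-L^*/\kappa$ violates (D). In case (B) it obeys (LRG) and violates (D$'$), hence also (D). In case (C) the Cayley transform of $L$ is power bounded and equals $S_0$ on $H_0$. Hence $H_0\subset H^w_{ac}(L)$ and $H_0\cap H_{ac}(L)=\{0\}$, so $L/\kappa$ violates (E).
\end{proof}

\begin{remark}
The example on the line in \cite[Theorem 4]{R} is unbounded and its imaginary part is only relatively compact. The operator $L_0/\kappa$ of case {\rm(C)} also has full weak and trivial strong a.~c. subspace. It is bounded, and the positive and negative eigenvalues of its compact imaginary part can be kept below any two monotone non-summable sequences in modulus.
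\end{remark}

\section*{Appendix}

The argument below is the standard one for Muckenhoupt weights. We write $\langle g\rangle_\Lambda$ for the mean of a sequence $g$ over a finite interval $\Lambda\subset\Z$.

\begin{proposition}
Let $\beta=\alpha-\gamma$ be the sequence from case {\rm(B)} of proposition \ref{shifts}. Then $\|S_\beta^s\|\le C(1+|s|)$ for $s\in\Z$, and $S_\beta$ obeys {\rm(LRG)}.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{A2}
\sup_\Lambda\,\langle e^{2\beta}\rangle_\Lambda\langle e^{-2\beta}\rangle_\Lambda<\infty.
\end{equation}
By the Cauchy inequality it is enough to find, for $g=\alpha$ and for $g=\gamma$, constants $g_\Lambda$ with $\langle\exp4|g-g_\Lambda|\rangle_\Lambda\le C$.

Let $g_n=\#\{i\colon t_i\le|n-n_0|\}$, where $\{t_i\}$ is a finite or infinite sequence of positive integers with $t_{i+1}\ge e^8t_i$. For $n\in\Lambda$,
\[ \max_\Lambda g-g_n\le1+\frac18\log\frac{|\Lambda|+|n-n_0|}{1+|n-n_0|}. \]
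Therefore
\[ \Big\langle\exp4\big(\max_\Lambda g-g\big)\Big\rangle_\Lambda\le e^4\Big(1+\frac1{|\Lambda|}\sum_{n\in\Lambda}\Big(\frac{|\Lambda|}{1+|n-n_0|}\Big)^{1/2}\Big)\le5e^4. \]
By (\ref{weight}), this applies to $\alpha$ and to $4^k+k-\gamma^k$. It settles the case of $\gamma$ when $\Lambda$ meets at most one of the supports $J_k$. With $\Lambda=J_k$ it also gives $\langle e^{4\gamma}\rangle_{J_k}\le5e^8$. If $\Lambda$ meets several supports, each of them is shorter than $\Lambda$, so their total length is at most $3|\Lambda|$. Then $\langle e^{4\gamma}\rangle_\Lambda\le1+15e^8$, and (\ref{A2}) is proved.

By (\ref{A2}), the rank one matrix $\{\exp(\beta_j-\beta_n)\}_{j,n\in\Lambda}$ has norm at most $C|\Lambda|$. This gives the bound on the powers. The operator $\Sigma_N=\sum_{|s|<N}S_\beta^s$ is majorized entrywise by the sum of two block diagonal matrices with such blocks of size $2N$, so $\|\Sigma_N\|\le CN$. For $|z|=r<1$, the operators $(I-zS_\beta^{\pm1})^{-1}$ are majorized entrywise by
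\[ \sum_{s\in\Z}r^{|s|}S_\beta^s=(1-r)\sum_{N\ge1}r^{N-1}\Sigma_N, \]
whose norm is at most $C/(1-r)$. This proves (LRG).
\end{proof}

\end{document}
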